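\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact density-density correlations for transitions to the CUE from an arbitrary circular $\beta$ ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyson's Brownian motion model with unitary symmetry is studied for initial eigenvalues drawn from the circular ensemble with an arbitrary exponent $\beta_0>0$. The density-density correlation between the initial spectrum and the spectrum at parameter $\tau$ is computed exactly, for finite $N$ and in the thermodynamic limit, in terms of an explicit persistent random walk. It is also computed for $m$-fold degenerate initial levels with exponent $2m$. Forrester's formulas for the COE and CSE are the cases $\beta_0=1$ and $m=2$. For non-degenerate levels the predicted small-$k$ law is proved for every $\beta_0$, and the large-$\tau$ decay is shown to change at $\beta_0=2$ from $\tau^{-2}$ to an oscillating term of order $\tau^{-1-2/\beta_0}$, whose amplitude is found.
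\end{abstract}

\section{Introduction}
When the time reversal symmetry of a chaotic quantum system is gradually broken, its levels move and their statistics cross over to those of the unitary class. The correlation between the perturbed and unperturbed densities of levels measures how much of the original spectrum is remembered. In Dyson's model [1] the $N$ levels lie on a circle of circumference $L$, and their probability density function (p.d.f.) evolves with the perturbation parameter $\tau$ according to
\[
\gamma\frac{\partial p}{\partial\tau}=\sum_{a=1}^N\frac{\partial}{\partial\lambda_a}\Big(\frac{\partial W}{\partial\lambda_a}+\frac12\frac{\partial}{\partial\lambda_a}\Big)p,
\qquad W=-\sum_{a<b}\log\Big|\sin\frac{\pi(\lambda_a-\lambda_b)}{L}\Big|. \tag{1.1}
\]
The equilibrium state is the circular unitary ensemble (CUE). Forrester [2] evaluated the density-density correlation for initial states given by the circular orthogonal and symplectic ensembles (COE and CSE). His calculation uses a Pfaffian structure special to those two ensembles.

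Our aim is to solve the same problem, without such a structure, for two infinite families of initial conditions.
\begin{itemize}
\item[(A)] The initial p.d.f.\ is proportional to $e^{-\beta_0W}$, with any real $\beta_0>0$. This family runs from Poisson statistics to equally spaced levels, and $\beta_0=1$ is the COE. We write $\alpha:=2/\beta_0$.
\item[(B)] There are $M$ distinct levels, with the p.d.f.\ of type (A) for $\beta_0=2m$. Each is $m$-fold degenerate, so $N=mM$. The CSE with its Kramers doublets is $m=2$.
\end{itemize}

Earlier results are collected in Section 2. In Section 3 we solve case (A). The answer is (3.3) with (3.9) for finite $N$, and (3.13) with (3.14) in the thermodynamic limit. For general $\beta_0$ it involves a convergent series of positive iterated integrals, and for integer $\alpha$ it reduces to $\alpha$ products of single integrals. In Section 4 we solve case (B), obtaining (4.5). In Section 5 we derive the small-$k$ law (5.2) and the large-$\tau$ behaviour (5.3) for case (A). Correlations between two levels that are both at positive $\tau$ are not treated.

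\section{Summary of known results}
\subsection{Exact density-density correlations}
With $\rho=N/L$, and with degenerate levels counted according to multiplicity, let
\[
S_N(\lambda-\lambda';\tau):=\Big\langle\sum_{a,b=1}^N\delta(\lambda-\lambda_a(\tau))\,\delta(\lambda'-\lambda_b(0))\Big\rangle-\rho^2. \tag{2.1}
\]
We write $S$ for its limit as $N,L\to\infty$ with $\rho$ and $\tau>0$ fixed, and use the variables
\[
x:=\pi\rho(\lambda-\lambda'),\qquad t:=\pi^2\rho^2\tau/2\gamma. \tag{2.2}
\]
The known evaluations within (A) and (B) can all be put in the form
\[
S=\rho^2\int_1^\infty du\int_{-1}^1dv\,\phi(u,v)\,e^{-t(u^2-v^2)}\cos x(u-v). \tag{2.3}
\]
For the CUE [3], and for the COE and CSE [2], the weights are respectively
\[
\phi=\frac12,\qquad \phi=\frac12\Big(1+\frac vu\Big),\qquad \phi=\frac12\Big(1+\frac uv\Big). \tag{2.4}
\]
The last is a principal value. The formula in [2] is half as large because each initial doublet is counted once there. The COE and CSE cases were also obtained as triple integrals by supersymmetry [4]. For Poisson initial conditions $\phi=\delta(v-1)$ [5].

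Later work gave all multi-time correlations for the COE and CSE initial conditions [6], and determinantal formulas for deterministic initial configurations [7,8]. For general exponents, exact results concern equilibrium. The dynamical correlation is known at rational $\beta$ [9], and the static correlations have probabilistic representations at every $\beta$ [10,11,12]. The representation in [11] uses a birth and death chain for the Fourier modes of a stochastic phase, which is different from the walk found below. We know of no previous evaluation of $S$ in case (A) with $\beta_0\ne1,2$, or in case (B) with $m>2$.

\subsection{The hydrodynamic prediction}
Let $\hat S(k;\tau)$ be the Fourier transform of $S$ in $\lambda-\lambda'$. The hydrodynamic approximation of Beenakker and Rejaei [13] (see also [2,14]) predicts in case (A) that
\[
\hat S(k;\tau)\sim\frac{|k|}{\pi\beta_0}e^{-\pi\rho\tau|k|/\gamma},\qquad k\to0. \tag{2.5}
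\]
This corresponds to the non-oscillating term
\[
\frac{\rho^2}{\beta_0}\,{\rm Re}\,\frac1{(2t-ix)^2} \tag{2.6}
\]
in $S$. For $\beta_0=1,2$ the prediction can be checked from (2.4).

\section{Exact solution for an arbitrary initial exponent}
\subsection{Reduction to a ratio of characteristic polynomials}
This subsection applies to both (A) and (B). Put
\[
w_a=e^{2\pi i\lambda_a/L},\qquad Q(y)=\prod_{a=1}^N(y-w_a),\qquad T_k=\sum_{a=1}^Nw_a^k .
\]
Let $\sum_{j=0}^{N-1}c_{n,j}y^j$ be the remainder of $y^n$ on division by $Q(y)$. Then $c_{n,j}$ is a symmetric polynomial in the $w_a$, homogeneous of degree $n-j$. Since $T_k$ is the trace of multiplication by $y^k$ on $\mathbb C[y]/(Q)$,
\[
T_k=\sum_{j=0}^{N-1}c_{j+k,j},\qquad k\ge1, \tag{3.1}
\]
where only the terms with $j+k\ge N$ are non-zero.

Set $u_n:=(2n+1-N)/N$. By Cramer's rule $c_{n,j}$, for $n\ge N$, is a ratio of two determinants. The denominator is $\det[e^{i\pi\rho u_l\lambda_a}]$ with $l=0,\dots,N-1$, which is proportional to $e^{-W}$ for ordered levels. In the numerator $u_j$ is replaced by $u_n$. Both are eigenfunctions of the Laplacian, and the backward operator of (1.1) is $(2\gamma)^{-1}e^{W}(\sum_a\partial^2/\partial\lambda_a^2+{\rm const})e^{-W}$. Hence, for a given initial configuration,
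\[
\langle c_{n,j}(\tau)\rangle=e^{-t(u_n^2-u_j^2)}c_{n,j}(0). \tag{3.2}
\]
This extends to degenerate configurations by continuity.

Let $\langle\cdot\rangle_0$ denote the initial average with $w_1$ fixed at $1$, and define
\[
q_n(j):=\langle c_{n,j}\rangle_0 .
\]
These numbers are real by reflection symmetry. Rotation invariance gives $\langle c_{n,j}T_{j-n}\rangle=Nq_n(j)$ at $\tau=0$. The Fourier coefficients of (2.1) are $L^{-2}\langle T_k(\tau)T_{-k}(0)\rangle$ for $k\ne0$, so (3.1) and (3.2) give
\[
S_N=\frac{2\rho^2}{N}\sum_{n=N}^\infty\sum_{j=0}^{N-1}q_n(j)\,e^{-t(u_n^2-u_j^2)}\cos x(u_n-u_j). \tag{3.3}
\]

To find $q_n(j)$ we introduce, for $|z|>1$,
\[
R_n(y)=\sum_jq_n(j)y^j,\qquad R=\sum_{n\ge0}R_n(y)z^{-n-1},\qquad G=\Big\langle\frac{Q(y)}{Q(z)}\Big\rangle_0=\sum_{n\ge0}G_n(y)z^{-n-1}.
\]
The expression $(1-Q(y)/Q(z))/(z-y)$ is a polynomial in $y$ of degree less than $N$, congruent to $\sum_ny^nz^{-n-1}$ modulo $Q(y)$. Its average is therefore $R$. With $D:=y\partial_y+z\partial_z$, it follows that
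\[
G=1-(z-y)R,\qquad G_n=yR_n-R_{n+1},\qquad DG=-(z-y)(D+1)R. \tag{3.4}
\]

\subsection{Integration by parts}
We use Aomoto's method [15], which gave differential equations for averaged products of characteristic polynomials in [16] and for certain ratios in [17]. Let $w_1,\dots,w_M$ be the distinct levels and $P(y)=\prod_{a=1}^M(y-w_a)$. Thus $Q=P^m$, with $m=1$ in case (A). Put
\[
F=\frac{Q(y)}{Q(z)},\qquad V(w)=\frac{1-w}{\zeta-w},\qquad \partial_a=\frac{\partial}{\partial w_a},
\]
where $y$ and $\zeta$ lie off the unit circle.

For every $\beta_0>0$ the initial p.d.f.\ $p$ is absolutely continuous in each angle, so $\sum_{a\ge2}w_a\partial_a(V(w_a)Fp)$ has integral zero. Also
\[
w_a\partial_a\log p=\frac{\beta_0}2\sum_{b\ne a}\frac{w_a+w_b}{w_a-w_b}.
\]
Because $V(w_1)=0$, the resulting double sum can be symmetrized over all pairs, and
\[
\sum_{a<b}\big(V(w_a)-V(w_b)\big)\frac{w_a+w_b}{w_a-w_b}
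=(1-\zeta)\sum_{a<b}\frac{w_a+w_b}{(\zeta-w_a)(\zeta-w_b)} .
\]
Expressing the last sum through $P$ gives
\[
\Big\langle\sum_{a=2}^Mw_a\partial_a\big(V(w_a)F\big)+\frac{\beta_0}{2}(1-\zeta)\frac{\zeta P''(\zeta)-(M-1)P'(\zeta)}{P(\zeta)}F\Big\rangle_0=0. \tag{3.5}
\]
We also need the identity
\[
\frac{DF}{z-y}=mF\sum_{a=1}^M\frac{w_a}{(y-w_a)(z-w_a)}. \tag{3.6}
\]

In case (A) take $\zeta=y$. Then $V(w_a)F$ depends on $w_a$ only through $(1-w_a)/(z-w_a)$, so
\[
w_a\partial_a\big(V(w_a)F\big)=\frac{(1-z)w_aF}{(y-w_a)(z-w_a)}.
\]
At $w_a=1$ the right side equals $-F/(y-1)$. Hence (3.5) and (3.6) give the closed equation
\[
\frac{1-y}{\alpha}\big(yG_{yy}-(N-1)G_y\big)+\frac{1-z}{z-y}DG+\frac{G}{y-1}=0. \tag{3.7}
\]
By (3.4),
\[
\frac{z-1}{y-1}(D+1)R+\frac{G}{(y-1)^2}=(D+1)\frac{(z-1)R-1}{y-1},
\]
and $(z-1)R-1=(y-1)R-G$. Thus (3.7) is equivalent to
\[
yG_{yy}-(N-1)G_y=\alpha(D+1)\Big(R-\frac{G}{y-1}\Big). \tag{3.8}
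\]

\subsection{A persistent random walk}
Since $Q(1)=0$, we can write $G_n=(y-1)\sum_{j=0}^{N-1}\sigma_n(j)y^j$. We take $q_n(j)$ and $\sigma_n(j)$ to vanish outside $0\le j\le N-1$. Equating coefficients in (3.4) and (3.8) gives
\begin{align*}
q_{n+1}(j+1)+\sigma_n(j)&=q_n(j)+\sigma_n(j+1),\\
\alpha(n-j)\big(q_n(j)-\sigma_n(j)\big)&=(j+1)(N-1-j)\big(\sigma_n(j)-\sigma_n(j+1)\big).
\end{align*}
We have $q_{N-1}(j)=\delta_{j,N-1}$, and so $\sigma_{N-1}(N-1)=1$. At every other site with $n\ge N-1$ and $-1\le j\le N-1$, the two equations are solved by
\[
\begin{gathered}
\begin{pmatrix}q_{n+1}(j+1)\\ \sigma_n(j)\end{pmatrix}
=\begin{pmatrix}1-\epsilon&\epsilon\\ \epsilon&1-\epsilon\end{pmatrix}
\begin{pmatrix}q_n(j)\\ \sigma_n(j+1)\end{pmatrix},\\
\epsilon=\epsilon_n(j):=\frac{\alpha(n-j)}{\alpha(n-j)+(j+1)(N-1-j)}.
\end{gathered}\tag{3.9}
\]
Sweeping down each column $n$ in turn determines every $q_n(j)$. Together with (3.3), this is the exact solution for finite $N$.

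Since $0<\epsilon\le1$, (3.9) describes a persistent random walk, of the kind associated with discrete telegraph equations [18,19]. The walker either ascends, $(n,j)\to(n+1,j+1)$, or descends, $(n,j)\to(n,j-1)$. It leaves $(N-1,N-1)$ descending, and on reaching a site it switches direction with probability $\epsilon_n(j)$. The switch is certain at $j=-1$ and $j=N-1$. Then $q_n(j)$ is the probability that the walker enters column $n$ at height $j$. In particular $q_n(j)\ge0$, $\sum_jq_n(j)=1$, and
\[
q_N(j)=\frac{\alpha}{\alpha+j}\prod_{l=j+1}^{N-1}\frac{l}{\alpha+l}. \tag{3.10}
\]

\subsection{The thermodynamic limit}
In the coordinates $(u,v)=(u_n,u_j)$ each step changes $v$ by $2/N$. Uniformly on compact subsets of $|v|<1$,
\[
\epsilon_n(j)=\frac2N\,r(u,v)+O(N^{-2}),\qquad r(u,v):=\alpha\,\frac{u-v}{1-v^2}. \tag{3.11}
\]
Consider then the following random path. It starts at $(1,1)$ with a descent. It alternates between descents in the direction $(0,-1)$ and ascents in the direction $(1,1)$, and it turns at rate $r$ per unit change of $v$.

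Let $s<s'$. The probability of descending from $s'$ to $s$ at abscissa $u$ without turning, and that of ascending from $s$ to $s'$ on the line $u-v=\kappa$ without turning, are
\[
\begin{aligned}
E_\downarrow(u;s,s')&=\Big(\frac{1+s}{1+s'}\Big)^{\alpha(u+1)/2}\Big(\frac{1-s'}{1-s}\Big)^{\alpha(u-1)/2},\\
E_\uparrow(\kappa;s,s')&=\Big(\frac{(1+s)(1-s')}{(1-s)(1+s')}\Big)^{\alpha\kappa/2}.
\end{aligned}\tag{3.12}
\]
They vanish as the far end approaches the boundary, so every turning point has $|v|<1$.

We must check that turning points do not accumulate. Condition on the first one and fix $U>1$. As $u-v$ never decreases, it stays above a positive constant from then on. The total variation of $v$ before $u$ reaches $U$ is at most $2U$. Define
\[
\ell=-\log(1-v^2)\pm\frac{v}{\alpha(u-v)},
\]
with the plus sign on ascents. In the drift of $\ell$, the contribution of the turns cancels the derivative of the logarithm. What remains is $1/(\alpha(u-v))$ on ascents and $u/(\alpha(u-v)^2)$ on descents, and both are bounded.

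Stop the path when $u=U$ or $1-v^2=\delta$. Dynkin's formula bounds the mean of $\ell$ at that time independently of $\delta$. Since $\ell+\log(1-v^2)$ is bounded, the second alternative has probability $O(1/|\log\delta|)$. Almost surely, therefore, the path up to $u=U$ stays in a region where $r$ is bounded, and it turns only finitely often.

By (3.10) the first turning point of the walk converges in law to that of the path. Given a turning point, the probability that the next straight piece exceeds a given length is a product of factors $1-\epsilon$, which by (3.11) tends to (3.12). By induction any fixed number of turning points converge jointly in law. Only finitely many precede a given $u>1$, and almost surely none has abscissa exactly $u$. Hence, when $u_n\to u$, the height at which the walker enters column $n$ converges in law to the height $v(u)$ of the path.

The inner sum in (3.3) is bounded by $e^{-t(u_n^2-1)}$, so dominated convergence applies. We conclude that \emph{for every $\beta_0>0$ and $\tau>0$ the thermodynamic limit exists, and}
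\[
S=\rho^2\int_1^\infty du\,\Big\langle e^{-t(u^2-v(u)^2)}\cos x\big(u-v(u)\big)\Big\rangle_{\rm path}. \tag{3.13}
\]

Thus (2.3) holds with $\phi(u,\cdot)$ the probability density of $v(u)$. To write it explicitly, classify the paths by the number of completed ascents. With $\kappa=u-v$,
\[
\begin{aligned}
\phi&=\sum_{l=0}^\infty K^l\phi_0,\qquad
\phi_0(u,v)=\frac\alpha2\Big(1-\frac\kappa2\Big)^{\alpha-1}E_\uparrow(\kappa;1-\kappa,v)\,{\bf 1}_{\kappa<2},\\
(Kf)(u,v)&=\int_{\max(-1,1-\kappa)}^vds\,E_\uparrow(\kappa;s,v)\,r(s+\kappa,s)\\
&\qquad\times\int_s^1ds'\,E_\downarrow(s+\kappa;s,s')\,r(s+\kappa,s')\,f(s+\kappa,s').
\end{aligned}\tag{3.14}
\]
Here $\phi_0$ comes from the first ascent. The operator $K$ appends a turn at height $s'$, a descent, a turn at height $s$ and a further ascent. The terms are non-negative, and for each $u$ their integrals over $v$ sum to one, so the series converges in $L^1(dv)$.

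\subsection{The cases $\beta_0=2,1,2/3,1/2,\dots$}
When $\alpha$ is an integer the series can be summed. We will show that
\[
\phi(u,v)=\frac\alpha2\sum_{j=0}^{\alpha-1}d_j(u)\binom{\alpha-1}{j}\Big(\frac{1+v}2\Big)^j\Big(\frac{1-v}2\Big)^{\alpha-1-j}, \tag{3.15}
\]
where $d_j(1)=\delta_{j,\alpha-1}$ and
\[
d_j'=b_{j+1}(d_{j+1}-d_j)-b_j(d_j-d_{j-1}),\qquad b_j=\frac{j(\alpha-j)}{\alpha(u+1)-2j}, \tag{3.16}
\]
with $b_0=b_\alpha=0$. This is a master equation with non-negative rates, so $d_j\ge0$ and $\sum_jd_j=1$. The right side of (3.15), which we call $\phi^*$, is therefore a probability density in $v$.

Put $e_j=\binom\alpha j(\frac{1+v}2)^j(\frac{1-v}2)^{\alpha-j}$ and $\Psi=\sum_{j=1}^\alpha(d_0+\dots+d_{j-1})e_j$. Then $\Psi_v=\phi^*$, and
\[
\big((1-v^2)\partial_v+\alpha v\big)e_j=(2j-\alpha)e_j,\qquad
(1-v^2)\Psi_{vv}=\sum_jj(\alpha-j)(d_j-d_{j-1})e_j .
\]
With (3.16) these give $\Psi_{uv}+\Psi_{vv}=r\Psi_u$. Writing $\chi=\Psi_u+\Psi_v$, this says
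\[
(\partial_u+\partial_v)\phi^*=r(\chi-\phi^*),\qquad \partial_v\chi=r(\chi-\phi^*).
\]
Integrate the second equation down from $v=1$ and the first along lines of constant $u-v$. The integrating factors are those in (3.12), and they remove the boundary terms at $v=\pm1$. Since $\phi^*(1,v)=\frac\alpha2(\frac{1+v}2)^{\alpha-1}$, the result is $\phi^*=\phi_0+K\phi^*$. Iteration and positivity give $\phi^*\ge\phi$. Both have unit integral, so they are equal.

It follows that $S$ is the real part of a sum of $\alpha$ products of single integrals. For $\alpha=1$ we get $\phi=1/2$. For $\alpha=2$ we have $b_1=1/2u$, so $d_1-d_0=1/u$ and $\phi=(1+v/u)/2$. This is the COE result of [2].

\section{Exact solution for degenerate initial conditions}
\subsection{The finite system}
In case (B) we take $\zeta=z$ in (3.5). Now
\[
w_a\partial_a\big(V(w_a)F\big)=w_aF\Big(\frac{(m+1)(1-z)}{(z-w_a)^2}+\frac{m(y-1)}{(y-w_a)(z-w_a)}\Big),
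\]
and at $w_a=1$ the right side equals $-F/(z-1)$. We have
\[
F_z=-m\frac{P'}{P}F,\qquad F_{zz}=m\Big((m+1)\frac{P'^2}{P^2}-\frac{P''}{P}\Big)F,
\]
with $P$ evaluated at $z$. Because $\beta_0=2m$, the double poles, summed over all $a$, combine with the last term of (3.5) to give $(1-z)(zF_{zz}+(N+1)F_z)/m$. Using (3.6),
\[
\frac{1-z}{m}\big(zG_{zz}+(N+1)G_z\big)+\frac{y-1}{z-y}DG+\frac{G}{z-1}=0. \tag{4.1}
\]
As with (3.8), this is equivalent to
\[
zG_{zz}+(N+1)G_z=-m(D+1)\frac{1+(y-1)R}{z-1}.
\]
The coefficient of $z^{-n-1}$ gives
\[
n(n-N)G_{n-1}=m(n-y\partial_y)H_n,\qquad H_n:=1+(y-1)\sum_{l<n}R_l(y). \tag{4.2}
\]

Two properties of $H_n$ allow (4.2) to be solved. First, $(y-1)^m$ divides $Q$, so $R_n=y^n+O((y-1)^m)$ and $H_n=y^n+O((y-1)^{m+1})$.

Second, for $n\ge N$, $H_n$ is a polynomial in $n$ of degree at most $m$. To see this, use Hermite's interpolation formula
\[
\sum_jc_{n,j}y^j=\sum_{a=1}^M\mathop{\rm Res}_{z=w_a}\frac{z^nQ(y)}{(y-z)Q(z)}.
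\]
The $a$th residue has poles of order at most $2m-1$ at $w_a=w_b$. These are cancelled by the factors $|w_a-w_b|^{2m}=(-w_aw_b)^{-m}(w_a-w_b)^{2m}$ of the p.d.f. The product is a Laurent polynomial in $w_a$ whose lowest power is at least
\[
n-(m-1)-m(M-1)=n-N+1>0 .
\]
The terms with $a\ge2$ therefore integrate to zero. The residue at $w_1=1$ is a polynomial in $n$ of degree less than $m$, and $H_{n+1}-H_n=(y-1)R_n$. This proves the claim.

Write $H_n=\sum_{l=0}^Nh_l(n)(y-1)^l$. Let $\nabla$ be the backward difference and $\delta^2$ the central second difference in $n$. By (3.4), $(y-1)G_{n-1}=(y-1)\nabla H_n-\delta^2H_n$. So (4.2) becomes the polynomial identity
\[
\big(ml-n(n-N)\delta^2\big)h_l=\big(m(n-l+1)-n(n-N)\nabla\big)h_{l-1}, \tag{4.3}
\]
with $h_l=\binom nl$ for $l\le m$. Both operators preserve the polynomials of degree at most $m$. On that space the left one is triangular, with diagonal entries $ml-s(s-1)$ for $0\le s\le m$. It is invertible for $l>m$, so (4.3) determines every $h_l$, and hence $S_N$.

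\subsection{The thermodynamic limit}
Put $n=N(1+u)/2$ and $h_l=(N/2)^l\tilde\omega_l^{(N)}(u)$, and fix a norm on the polynomials in $u$ of degree at most $m$. In these variables the operator on the right of (4.3) is bounded, and the inverse of that on the left is $O(1/l)$, uniformly for $m<l\le N$. Hence
\[
\|\tilde\omega_l^{(N)}\|\le C^{l+1}/l!
\]
with $C$ independent of $N$. For each $l$ there is a limit $\tilde\omega_l$. It equals $(1+u)^l/l!$ for $l\le m$, and satisfies
\[
\big(ml-(u^2-1)\partial_u^2\big)\tilde\omega_l=\big(m(1+u)-(u^2-1)\partial_u\big)\tilde\omega_{l-1}.
\]
Define $\omega_l$ by $\sum_l\tilde\omega_lY^l=e^Y\sum_l\omega_lY^l$. These are the unique polynomials of degree at most $m$ such that
\[
\omega_l=\frac{u^l}{l!}\quad(l\le m),\qquad
\big(ml-(u^2-1)\partial_u^2\big)\omega_l=\big(mu-(u^2-1)\partial_u\big)\omega_{l-1}\quad(l>m). \tag{4.4}
\]

Let $g(v)=e^{tv^2-ixv}$, and let $\Delta$ be the forward difference with step $2/N$. Newton's formula $g(u_j)=\sum_l\binom jl\Delta^lg(u_0)$ gives
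\[
\sum_jq_n(j)g(u_j)=\sum_{l=0}^{N-1}\big(h_{l+1}(n+1)-h_{l+1}(n)\big)\Delta^lg(u_0).
\]
Since $g$ is entire, for every $A>0$ we have
\[
(N/2)^l|\Delta^lg(u_0)|\le\sup_{[-1,1]}|g^{(l)}|\le C_A\,l!\,A^{-l}.
\]
Choosing $A$ large, the series is dominated uniformly in $N$, and its sum is $O(u^{m-1})$. Its limit is
\[
\sum_l\tilde\omega_{l+1}'(u)\,g^{(l)}(-1)=\sum_l\omega_{l+1}'(u)\,g^{(l)}(0),
\]
where the equality is Taylor's theorem. Substituting in (3.3), we conclude that \emph{for every $m\ge1$ and $\tau>0$ the thermodynamic limit exists, and}
\[
S=\rho^2\,{\rm Re}\sum_{l=0}^\infty\Big(\frac{\partial^l}{\partial v^l}e^{tv^2-ixv}\Big)_{v=0}\int_1^\infty du\,\omega_{l+1}'(u)\,e^{-tu^2+ixu}. \tag{4.5}
\]
Collecting powers of $u$ leaves $m$ terms, each a single integral multiplied by an entire function of $x$ and $t$.

For $m=2$ the solution of (4.4) is
\[
\omega_l=\frac{u}{l!}\quad(l\ {\rm odd}),\qquad \omega_l=\frac1{l!}+\frac{u^2-1}{2(l-1)\,(l-1)!}\quad(l\ge2\ {\rm even}).
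\]
Then $l!\,\omega_{l+1}'$ is the $l$th moment in $v$ of $(1+u/v)/2$, and (4.5) is the CSE result of [2]. The first new case is $m=3$. Here $\omega_l=1/l!+s_l(u^2-1)$ for even $l$, and $\omega_l=u\,(1/l!+s_l(u^2-1))$ for odd $l$, where $s_1=0$ and
\[
s_l=\frac{s_{l-1}+2/(l-1)!}{3l-2}\quad(l\ {\rm even}),\qquad s_l=\frac{s_{l-1}}{3l-6}\quad(l\ge3\ {\rm odd}).
\]

\section{Asymptotic behaviour}
Throughout this section we consider case (A).

\subsection{Small wave numbers}
The rows and the columns of the matrix in (3.9) sum to one, and $n-j$ never decreases along the walk. By induction, the map from $q_N$ to $q_n$ is doubly stochastic, and $q_n(j)$ is a convex combination of the $q_N(j')$ with $N-j'\le n-j$. By (3.10), $q_N$ is increasing for $\alpha\ge1$ and decreasing for $\alpha\le1$, and $Nq_N(j)\to\alpha(\frac{1+v}2)^{\alpha-1}$ when $u_j\to v>-1$. Passing to the limit gives, almost everywhere,
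\[
\frac{2\phi}{\alpha}\ \mbox{ lies between }1\mbox{ and }\Big(1-\frac{u-v}2\Big)^{\alpha-1}\qquad(u-v<2). \tag{5.1}
\]
For $\alpha\ge1$ it also gives $\phi\le\alpha/2$ on the whole strip.

With $\kappa=|k|/\pi\rho$, (2.3) says that
\[
\hat S(k;\tau)=\rho\int_{\max(-1,1-\kappa)}^1dv\,\phi(v+\kappa,v)\,e^{-t\kappa(\kappa+2v)}.
\]
Hence for almost every $|k|<2\pi\rho$ and all $\tau>0$ there is a $\vartheta\in[0,1]$ such that
\[
\hat S(k;\tau)=\frac{|k|}{\pi\beta_0}\,e^{-\pi\rho\tau|k|/\gamma}\;\frac{\sinh(\tau k^2/2\gamma)}{\tau k^2/2\gamma}\,\Big(1-\frac{\vartheta|k|}{2\pi\rho}\Big)^{2/\beta_0-1}. \tag{5.2}
\]
This proves (2.5) for every $\beta_0$, with relative error $O(|k|+\tau^2k^4)$ when $\tau k^2$ is bounded. Bounds of this type at $\tau=0$ are due to Jiang and Matsumoto [20].

\subsection{Large values of the parameter}
Let $\alpha_*=\min(\alpha,1)$. We will show that as $t\to\infty$ with $x/t$ fixed,
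\[
\frac{S}{\rho^2}=\frac\alpha2\,{\rm Re}\,\frac1{(2t-ix)^2}+\frac{\Gamma(1+\alpha)}{2}\,\frac{(2t)^{\alpha-1}\cos2x}{(4t^2+x^2)^{\alpha}}+o(t^{-1-\alpha_*}). \tag{5.3}
\]
Thus (2.6) gives the leading behaviour for $\beta_0<2$. For $\beta_0>2$ the oscillating term, of order $t^{-1-2/\beta_0}$, is the leading one. At $\beta_0=2$ both contribute.

Consider first the part of (2.3) with $v\ge0$. Where $u-v>1$ we have $u^2-v^2\ge u$, and the contribution is $O(e^{-t})$. Elsewhere $u^2-v^2\ge u-v$, and by (5.1) $\phi$ is bounded and tends to $\alpha/2$ at $(1,1)$. Rescaling $u-1$ and $1-v$ by $t$ and using dominated convergence gives the first term of (5.3), with error $o(t^{-2})$.

For $v<0$ put $u=1+\eta/t$ and $v=-1+\xi/t$. Let $\Lambda_t$ be the image of the measure $t^{1+\alpha_*}\phi\,du\,dv$. If $\alpha>1$, its density is at most $\alpha/2$. If $\alpha\le1$, then for $\xi<t$
\[
\Big(\frac{(\xi-\eta)_+}{2}\Big)^\alpha\le t^\alpha\,{\rm Pr}\big(v(1+\eta/t)\le-1+\xi/t\big)\le\Big(\frac\xi2\Big)^\alpha. \tag{5.4}
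\]
The lower bound holds because the path rises with slope at most one from its first turning point. The upper bound holds because a doubly stochastic map cannot increase the partial sums of the decreasing sequence $q_N$.

In both cases $\Lambda_t([0,\eta]\times[0,\xi])\le C\eta\,\xi^{\alpha_*}$. So every sequence $t\to\infty$ has a subsequence along which $\Lambda_t$ converges to a measure $\Lambda$, and integrals of continuous, exponentially decaying functions converge with it.

To identify $\Lambda$, let $f(u,v)$ be smooth and vanish for $v\ge0$ and for large $u$. Apply Dynkin's formula to the function equal to $f$ on descents and to $f+f_v/r$ on ascents. It is bounded, and it vanishes both at the start of the path and for large $u$. Its drift is zero on descents and bounded on ascents, and we obtain
\[
\int_1^\infty du\int_{-1}^1dv\,\phi\,\Big(f_u+(\partial_u+\partial_v)\frac{f_v}{r}\Big)=0. \tag{5.5}
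\]
Choose $f=e^{-\mu\eta-\nu\xi}$ with $\mu,\nu>0$, multiplied by a fixed cutoff equal to one near $(1,-1)$. Now $1/r$ is $(1+v)/\alpha$ times a smooth function equal to one at that point. So the bracket in (5.5), divided by $t$, is $O((1+\xi)e^{-\mu\eta-\nu\xi})$ and tends to
\[
\alpha^{-1}\big(\nu(\mu+\nu)\xi-\alpha\mu-\nu\big)e^{-\mu\eta-\nu\xi}.
\]
The Laplace transform $\hat\Lambda(\mu,\nu)$ therefore satisfies $\nu(\mu+\nu)\partial_\nu\hat\Lambda=-(\alpha\mu+\nu)\hat\Lambda$, which gives
\[
\hat\Lambda=C(\mu)\,\nu^{-\alpha}(\mu+\nu)^{\alpha-1}.
\]

We fix $C(\mu)$ by letting $\nu\to0$. For $\alpha>1$ the bound $\hat\Lambda\le\alpha/(2\mu\nu)$ forces $C(\mu)=0$. For $\alpha\le1$, (5.4) places $(2\nu)^\alpha\hat\Lambda/\Gamma(1+\alpha)$ between $1/(\mu+\nu)$ and $1/\mu$, so
\[
\hat\Lambda=2^{-\alpha}\Gamma(1+\alpha)\,(\mu\nu)^{-\alpha}(\mu+\nu)^{\alpha-1}.
\]
The limit is thus independent of the subsequence. By analyticity the formula extends to $\mu,\nu$ with positive real parts.

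Finally, for $v<0$ we have $t(u^2-v^2)\ge\eta+\xi$ and $t(u^2-v^2)\to2(\eta+\xi)$, while $x(u-v)=2x+(x/t)(\eta-\xi)$. This part of $S/\rho^2$ is therefore
\[
t^{-1-\alpha_*}\Big({\rm Re}\,\big[e^{2ix}\hat\Lambda(2-ix/t,\,2+ix/t)\big]+o(1)\Big).
\]
For $\alpha\le1$ this gives the second term of (5.3). For $\alpha>1$ both it and that term are $o(t^{-2})$. This completes the proof of (5.3).

\subsection{The initial rate of change of the eigenvalues}
In [2] the distribution of the initial velocities $d\lambda_a/d\tau^{1/2}$ is read off from the small-$\tau$ limit of $S$. Put $\lambda-\lambda'=s\tau^{1/2}$ in (3.13) and rescale $u$ by $t^{1/2}$. Since $|v(u)|\le1$, the dependence on the path disappears as $\tau\to0$, leaving
\[
\lim_{\tau\to0}\frac{\tau^{1/2}}{\rho}\,S(s\tau^{1/2};\tau)=\Big(\frac{\gamma}{2\pi}\Big)^{1/2}e^{-\gamma s^2/2}.
\]
The Gaussian law found in [2] for the COE thus holds for every $\beta_0>0$.

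\section*{References}
\begin{description}
\item[{[1]}] F.J. Dyson, J. Math. Phys. {\bf 3}, 1191 (1962)
\item[{[2]}] P.J. Forrester, {\it Some exact correlations in the Dyson Brownian motion model for transitions to the CUE}, arXiv:chao-dyn/9603010
\item[{[3]}] B.D. Simons, P.A. Lee and B.L. Altshuler, Phys. Rev. Lett. {\bf 70}, 4122 (1993)
\item[{[4]}] N. Taniguchi, A. Hashimoto, B.D. Simons and B.L. Altshuler, Europhys. Lett. {\bf 27}, 335 (1994)
\item[{[5]}] P.J. Forrester and T. Nagao, arXiv:cond-mat/9805330
\item[{[6]}] T. Nagao and P.J. Forrester, arXiv:cond-mat/0208430
\item[{[7]}] M. Katori and H. Tanemura, Commun. Math. Phys. {\bf 293}, 469 (2010)
\item[{[8]}] T. Assiotis and F. Li, arXiv:2609.26386
\item[{[9]}] Z.N.C. Ha, Nucl. Phys. B {\bf 435}, 604 (1995)
\item[{[10]}] Y. Qu and B. Valk\'o, arXiv:2509.15446
\item[{[11]}] Y. Li, Y. Qu, B. Valk\'o and B. Vir\'ag, arXiv:2611.26344
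\item[{[12]}] T. Assiotis and J. Najnudel, arXiv:2602.08739
\item[{[13]}] C.W.J. Beenakker and B. Rejaei, Physica A {\bf 203}, 61 (1994)
\item[{[14]}] P.J. Forrester and B. Jancovici, arXiv:cond-mat/9610085
\item[{[15]}] K. Aomoto, SIAM J. Math. Anal. {\bf 18}, 545 (1987)
\item[{[16]}] J. Kaneko, SIAM J. Math. Anal. {\bf 24}, 1086 (1993)
\item[{[17]}] P. Desrosiers and D.-Z. Liu, arXiv:1109.4659
\item[{[18]}] M. Kac, Rocky Mountain J. Math. {\bf 4}, 497 (1974)
\item[{[19]}] A. Borodin and V. Gorin, Ann. Probab. {\bf 47}, 4137 (2019)
\item[{[20]}] T. Jiang and S. Matsumoto, Ann. Probab. {\bf 43}, 3279 (2015)
\end{description}
\end{document}
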